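\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}
\title{Martingale invariants and death states of an interacting particle system: the solvable graphs are the cographs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the interacting particle system of Itoh, Mallows and Shepp on a finite graph. For the star with two leaves, invariants with Narayana coefficients give the limiting law of the death state. We obtain all polynomial invariants, and the law of the death state, for every cograph, both for a finite number of particles and in the limit. The key identity is a relation among the numbers of plane forests. We also show that the class cannot be enlarged: the generating function of the invariants is D-finite if and only if the graph is a cograph.
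\end{abstract}

\section{The particle system on a graph and its solvability}

A system with enough invariants can often be solved. Itoh, Mallows and Shepp \cite{ims} applied this principle to a random system, with martingales as the invariants. We determine the graphs on which their system can be solved.

Let $G$ be a finite simple graph with vertex set $V$, and write $v\sim w$ for adjacency. A state $\beta\in\mathbb N^V$, where $\mathbb N=\{0,1,\dots\}$, gives the number of particles at each vertex. We put $|\beta|=\sum\beta_v$, $\beta!=\prod\beta_v!$ and $x^\beta=\prod x_v^{\beta_v}$. When two particles at adjacent vertices interact, one of them, chosen by a fair coin, moves to the vertex of the other. The generator is
\[
Qf(\beta)=\frac12\sum_{v\sim w}\beta_v\beta_w
\{f(\beta+e_v-e_w)+f(\beta-e_v+e_w)-2f(\beta)\},
\]
where each edge is counted once. An empty vertex stays empty, and the chain ends in a {\bf death state}, that is, a state whose support is an independent set. Let $p_G(\beta,\alpha)$ be the probability that the chain started at $\beta$ ends at $\alpha$.

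The limit for many particles is a nonnegative weak solution of
\begin{equation}\label{sde}
dX_v=\sum_{w:\,w\sim v}\sqrt{X_vX_w}\,dB_{vw},\qquad X(0)=x\in[0,\infty)^V,
\end{equation}
where $B_{wv}=-B_{vw}$ and distinct edges carry independent Brownian motions \cite{ims,mano}. Its generator is
\[
L_G=\frac12\sum_{v\sim w}x_vx_w(\partial_v-\partial_w)^2 .
\]
The total mass $|x|$ is conserved. The coordinates are bounded martingales, so the limiting death state $X(\infty)$ exists.

On a complete graph this is the Wright--Fisher diffusion. For the star $S_2$ with two leaves, the law of $X(\infty)$ was found in \cite{ims}, and also by Vazquez and Redner \cite{vr} in the language of constrained voters. Itoh \cite{itoh} observed that the invariants used in \cite{ims} have Narayana numbers as coefficients, and derived their generating function from the enumeration of plane trees. Mano \cite{mano} extended the star martingales of \cite{ims} and gave a dual chain for the moments. He noted that the formulas for $S_2$ apply to graphs that reduce to $S_2$ when vertices with the same neighbours are merged, and described explicit expressions in general as a challenging problem. The same absorption law governs the condensates of the inclusion process \cite{grv}. We know of no earlier explicit law beyond these cases.

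The {\bf join} of two graphs is their disjoint union together with all edges between them. A {\bf cograph} is a graph built from single vertices by disjoint unions and joins. Equivalently, it has no induced path on four vertices \cite{cls}. Stars, complete multipartite graphs and threshold graphs are cographs. Theorem \ref{law} below gives $p_G$ and the law of $X(\infty)$ for all cographs.

To say that no other graph is solvable we need a definition. A power series is {\bf D-finite} if its partial derivatives of all orders span a finite-dimensional space over the rational functions. A sequence is {\bf P-recursive} if it satisfies a nontrivial linear recurrence with polynomial coefficients, or equivalently if its exponential generating function is D-finite. Algebraic and hypergeometric functions are D-finite. Put
\[
Z_G(x,z)=E_x\exp(z\cdot X(\infty)).
\]

\begin{theorem}\label{main}
The function $Z_G$ is D-finite if and only if $G$ is a cograph. More precisely:

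{\rm(a)} If $G$ is a cograph, then $Z_G$ is D-finite, and the sequence $E_x(z\cdot X(\infty))^n$ is P-recursive for all $x$ and $z$.

{\rm(b)} Suppose that $1\sim2\sim3\sim4$ is an induced path of $G$, and that the coordinates of $x$ are algebraically independent over $\mathbb Q$. Then the sequence $E_x(X_1(\infty)+X_2(\infty))^n$ is not P-recursive.
\end{theorem}

By homogeneity, the conclusion of (b) holds for almost every $x$ with $|x|=1$. It applies to every path with at least four vertices and every cycle with at least five.

\section{A sufficient set of invariants for every graph}

An {\bf invariant} is a polynomial $Y$ with $L_GY=0$, so that $Y(X(t))$ is a martingale. We write a polynomial as $Y=\sum_\beta f(\beta)x^\beta/\beta!$ and call $f$ its coefficient function. Then $\partial_vY$ and $x_vY$ have the coefficient functions $f(\beta+e_v)$ and $\beta_vf(\beta-e_v)$. Hence $L_GY$ has the coefficient function $Qf$. This is the Poisson intertwining known for the inclusion process; see \cite{gkrv,grt}. Let $D_G$ be the set of $x\ge0$ with independent support.

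\begin{proposition}\label{basis}
For each death state $\alpha$ there is exactly one invariant which equals $x^\alpha$ on $D_G$, namely
\begin{equation}\label{Y}
Y^G_\alpha(x)=\alpha!\sum_{|\beta|=|\alpha|}p_G(\beta,\alpha)\frac{x^\beta}{\beta!}.
\end{equation}
These polynomials form a basis of the invariants, and $E_xX(\infty)^\alpha=Y^G_\alpha(x)$.
\end{proposition}

\begin{proof}
The restriction of $Y$ to $D_G$ determines, and is determined by, the values of $f$ at death states. On each finite set $\{|\beta|=N\}$ the chain is absorbed with probability one. So $Qf=0$ if and only if $f(\beta)=\sum_\alpha p_G(\beta,\alpha)f(\alpha)$. This proves the assertions about invariants. For $v\sim w$ we have $L_G(x_vx_w)=-x_vx_w$, so $E_xX_v(t)X_w(t)=e^{-t}x_vx_w$ and $X(\infty)\in D_G$. The bounded martingale $Y^G_\alpha(X(t))$ therefore tends to $X(\infty)^\alpha$.
\end{proof}

Thus $Z_G$ is an entire function, and it generates both the invariants and the death probabilities:
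\begin{equation}\label{Z}
Z_G(x,z)=\sum_\alpha Y^G_\alpha(x)\frac{z^\alpha}{\alpha!}
=\sum_{\alpha,\beta}p_G(\beta,\alpha)\frac{x^\beta z^\alpha}{\beta!}.
\end{equation}
Suppose that $|x|=1$ and that the initial state is multinomial with parameters $N$ and $x$. By Eq.~(\ref{Y}), the death state $\eta$ satisfies
\begin{equation}\label{mult}
P(\eta=\alpha)=\frac{N!}{\alpha!}Y^G_\alpha(x)=E_x\frac{N!}{\alpha!}X(\infty)^\alpha .
\end{equation}
So $\eta$ is a multinomial sample from $X(\infty)$, and $\eta/N$ converges in law to $X(\infty)$.

\section{Enumeration of plane forests for the invariants of a join}

Let $G_1,G_2$ be arbitrary graphs with disjoint vertex sets $V_1,V_2$. We write $x=(x',x'')$ and $\beta=(\beta',\beta'')$ accordingly. On the disjoint union the two parts of the chain are independent, so $p_G$ and $Y^G_\alpha$ are the products of the corresponding quantities for $G_1$ and $G_2$.

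Now let $G$ be the join. Every death state is supported in $V_1$ or in $V_2$, and by symmetry we treat $V_1$. Put
\[
s=\sum_{v\in V_1}x_v,\qquad x_0=\sum_{w\in V_2}x_w,\qquad
\Delta=\sum_{v\in V_1}x_v\partial_v^2,\qquad \Theta=\sum_{v\in V_1}x_v\partial_v .
\]
The operator $L_{G_1}$ commutes with multiplication by $s$. It also commutes with $\Delta$, which is the $SU(1,1)$ symmetry of \cite{gkrv}. To check this, let $s_e,\Delta_e,\Theta_e$ be the same sums over the two ends of an edge $e=\{v,w\}$. Then
\[
x_vx_w(\partial_v-\partial_w)^2=s_e\Delta_e-\Theta_e(\Theta_e-1),
\]
and the commutator of $\Delta_e$ with each of $s_e\Delta_e$ and $\Theta_e(\Theta_e-1)$ is $2\Theta_e\Delta_e$.

The number of plane forests with $j\ge1$ trees and $i\ge0$ edges is the ballot number \cite{fs}
\[
F_{i,j}=\frac{j\,(2i+j-1)!}{i!\,(i+j)!}.
\]
We put $F_{0,0}=1$, $F_{i,0}=0$ for $i\ge1$, and $F_{-1,j}=0$. For $i,j\ge0$, $r=2i+j$ and any $q$, we have the {\bf key identity}
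\begin{multline}\label{key}
q(q+1)F_{i,j}+(q+i)(i+1)F_{i+1,j}-(q+2i)(q+r+1)F_{i,j+1}\\
+(q+r)(q+r+1)F_{i-1,j+2}=0 .
\end{multline}
For $r=0$ this is immediate. For $r>0$, the numbers $F_{i,j}$, $(i+1)F_{i+1,j}$, $F_{i,j+1}$, $F_{i-1,j+2}$ are $r!/(i!(i+j+1)!)$ times
\[
\frac{j(i+j+1)}r,\qquad j(r+1),\qquad j+1,\qquad \frac{i(j+2)}r .
\]
The coefficient of $q^2$ in Eq.~(\ref{key}) vanishes, because $j(i+j+1)+i(j+2)=r(j+1)$. Substitution shows that the left side vanishes at $q=0$ and at $q=-r-1$. So it vanishes identically.

\begin{proposition}\label{join}
Let $\alpha$ be a death state of the join $G$, supported in $V_1$, with $n=|\alpha|\ge1$. Then
\begin{equation}\label{forest}
Y^G_\alpha=\sum_{\substack{i,j\ge0\\ i+j\le n-1}}
F_{i,j}\,\frac{(2n-2i-2j-1)!}{(2n-j-1)!}\;\frac{s^ix_0^j}{j!}\;\Delta^{i+j}Y^{G_1}_\alpha .
\end{equation}
\end{proposition}

\begin{proof}
Put $Y=Y_\alpha^{G_1}$ and
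\[
T_{i,j}=\frac{s^ix_0^j}{j!}\Delta^{i+j}Y,\qquad
T'_{i,j}=\frac{s^ix_0^j}{j!}\Delta^{i+j+1}Y,
\]
with $T'_{i,j}=0$ if an index is negative. Write the right side of Eq.~(\ref{forest}) as $\widehat Y=\sum c_{i,j}T_{i,j}$. It equals $Y$ when $x''=0$ and vanishes when $x'=0$, so it equals $x^\alpha$ on $D_G$. By Proposition \ref{basis} it remains to show $L_G\widehat Y=0$.

We have $L_{G_1}\widehat Y=0$ by the commutation relations, and $L_{G_2}\widehat Y=0$ because $x''$ enters only through $x_0$. The edges between $V_1$ and $V_2$ contribute $\frac12x_0A\widehat Y$, where
\[
A=\sum_{v\in V_1}x_v(\partial_v-\partial_0)^2=\Delta-2\Theta\partial_0+s\partial_0^2 .
\]
If $H(x')$ is homogeneous of degree $k$, then $\Delta(s^iH)=s^i\Delta H+i(i-1+2k)s^{i-1}H$. Hence
\[
AT_{i,j}=T'_{i,j}+i(2n-i-2j-1)T'_{i-1,j}-2(n-j)T'_{i,j-1}+T'_{i+1,j-2}.
\]
Since $\Delta$ kills linear forms, $T'_{i,j}=0$ for $i+j\ge n-1$. For $i+j\le n-2$, the coefficient of $T'_{i,j}$ in $A\widehat Y$ is
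\[
c_{i,j}+(i+1)(2n-i-2j-2)c_{i+1,j}-2(n-j-1)c_{i,j+1}+c_{i-1,j+2}.
\]
With $q=2n-2i-2j-2$, this is $(q-1)!/(2n-j-1)!$ times the left side of Eq.~(\ref{key}).
\end{proof}

For a single vertex $Y_\alpha=x^\alpha$. The product rule and Eq.~(\ref{forest}) therefore give all invariants of every cograph. For $S_2$ with leaves $1,2$ we find, for example, $Y_{(2,1)}=x_1^2x_2+\frac12x_0x_1x_2$. The Narayana invariant of \cite{ims,itoh},
\[
\sum_{i=1}^{n-1}(-1)^i\binom ni\binom{n-2}{i-1}x_1^ix_2^{n-i},
\]
is killed by $\Delta$. It is a combination of the polynomials (\ref{forest}) in which all terms containing $x_0$ cancel.

\section{The probability law of the death state for cographs}

We use two kernels on $\mathbb N^{V_1}$. Let $|\beta'|=M$, $|\alpha|=N$ and $|\delta|=|\gamma|=k\ge1$. The first kernel is sampling without replacement:
\[
H(\beta',\delta)=\binom Mk^{-1}\prod_v\binom{\beta'_v}{\delta_v}.
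\]
The second is the probability that a P\'olya urn grows from $\gamma$ to $\alpha$:
\[
U(\gamma,\alpha)=\binom{N-1}{k-1}^{-1}\prod_{v:\,\gamma_v>0}\binom{\alpha_v-1}{\gamma_v-1}
\]
if $\gamma\le\alpha$ have the same support, and $U(\gamma,\alpha)=0$ otherwise. Let ${\rm Dir}(\gamma)$ be the Dirichlet law with parameter $\gamma$, on the face of the simplex given by the support of $\gamma$.

\begin{theorem}\label{law}
Let $G$ be the join of $G_1$ and $G_2$.

{\rm(a)} Let $|\beta|=N\ge1$ and $|\beta'|=M$. For a death state $\alpha$ supported in $V_1$ with $|\alpha|=N$,
\begin{equation}\label{finite}
p_G(\beta,\alpha)=\sum_{k=1}^M\pi(k;M,N)\sum_{|\delta|=|\gamma|=k}
H(\beta',\delta)\,p_{G_1}(\delta,\gamma)\,U(\gamma,\alpha),
\end{equation}
where
\[
\pi(k;M,N)=\binom{2k-1}{k}F_{M-k,N-M}\Big/\binom{N+M-1}{M}.
\]

{\rm(b)} Let $|x|=1$ and $0<\sigma=|x'|<1$. The law of $X(\infty)$, restricted to the states supported in $V_1$, is
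\begin{equation}\label{limit}
(1-\sigma)\sum_{k\ge1}\binom{2k-1}{k}\frac1{(1+\sigma)^{2k}}
\sum_{\gamma}\frac{k!}{\gamma!}\,Y^{G_1}_\gamma(x')\;{\rm Dir}(\gamma),
\end{equation}
where $\gamma$ runs over the death states of $G_1$ with $|\gamma|=k$.
\end{theorem}

In words, we keep $k$ of the particles in $V_1$, let them reach a death state of $G_1$, and regrow the population by an urn. The form of (\ref{limit}) resembles the Ethier--Griffiths expansion \cite{eg} of the Wright--Fisher transition function.

\begin{proof}
(a) The polynomial $Y=Y_\alpha^{G_1}/\alpha!$ has the coefficient function $p_{G_1}(\cdot,\alpha)$. The operator $\Delta$ sends a coefficient function $f$ to $\sum_v\delta_vf(\delta+e_v)$, which is $|\delta|$ times the average of $f$ after one step of the urn. The urn preserves supports. So at a death state $\gamma$ with $|\gamma|=k$, the coefficient function of $\Delta^{N-k}Y$ equals $\frac{(N-1)!}{(k-1)!}U(\gamma,\alpha)$. As $\Delta^{N-k}Y$ is an invariant of $G_1$, its coefficient function at any $\delta$ with $|\delta|=k$ is
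\[
\frac{(N-1)!}{(k-1)!}\sum_\gamma p_{G_1}(\delta,\gamma)U(\gamma,\alpha).
\]
Multiplication by $s$ sends $f$ to $\sum_v\beta'_vf(\beta'-e_v)$. Hence multiplication by $s^{M-k}$ sends $f$ to $\frac{M!}{k!}\sum_\delta H(\beta',\delta)f(\delta)$. Finally, $x_0^j/j!$ has the coefficient function $1$ on $\{|\beta''|=j\}$. Take the coefficient of $x^\beta/\beta!$ in Eq.~(\ref{forest}), with $n=N$, $j=N-M$ and $i=M-k$. We get Eq.~(\ref{finite}) with the weight
\[
F_{M-k,N-M}\frac{(2k-1)!}{(N+M-1)!}\,\frac{M!}{k!}\,\frac{(N-1)!}{(k-1)!}=\pi(k;M,N).
\]

(b) Let $\beta$ be multinomial with parameters $N$ and $x$, so that $M/N\to\sigma$ in probability. Given $M\ge k$, the sample $\delta$ is multinomial with parameters $k$ and $x'/\sigma$. By Eq.~(\ref{mult}), $\gamma$ then has the law $k!\,Y^{G_1}_\gamma(x')/(\gamma!\,\sigma^k)$, which does not depend on $M$ or $N$. For fixed $\gamma$, the law of $\alpha/N$ under $U(\gamma,\cdot)$ tends to ${\rm Dir}(\gamma)$. For fixed $k$ and $M/N\to\sigma$,
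\begin{align*}
\pi(k;M,N)&=\binom{2k-1}k\frac{(N-M)\,(N+M-2k-1)!\,M!\,(N-1)!}{(M-k)!\,(N-k)!\,(N+M-1)!}\\
&\longrightarrow\ \pi_k=\binom{2k-1}k\frac{(1-\sigma)\sigma^k}{(1+\sigma)^{2k}} .
\end{align*}
The series
\begin{equation}\label{binom}
\sum_{k\ge1}\binom{2k-1}kt^k=\frac12\Big(\frac1{\sqrt{1-4t}}-1\Big)
\end{equation}
gives $\sum\pi_k=\sigma$. Also $\sum_k\pi(k;M,N)$ is the probability of death in $V_1$. This is $M/N$, because the number of particles in $V_1$ is a martingale. By Scheff\'e's lemma, $E\pi(\cdot\,;M,N)\to(\pi_k)$ in $\ell^1$. We may thus pass to the limit in the mixture over $k$, and $\eta/N$ converges in law to $X(\infty)$.
\end{proof}

Together with the product rule, Theorem \ref{law} gives both laws on every cograph. If $G_1$ has no edges, as for the leaves of a star or a part of a complete multipartite graph, then $p_{G_1}$ is the identity and $Y_\gamma^{G_1}(x')=x'^{\,\gamma}$. As a check, Eqs.~(\ref{limit}) and (\ref{binom}) then give
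\[
P_x(X_v(\infty)=1)=\frac{1-\sigma}2\Big(\frac{1+\sigma}{\sqrt{(1+\sigma)^2-4x_v}}-1\Big),\qquad v\in V_1,
\]
which for $S_2$ is the formula of \cite{ims}.

\section{The generating function for cographs}

Call an array on $\mathbb N^d$ holonomic if its ordinary generating series is D-finite. We use the following results of Lipshitz \cite{l88,l89}. Holonomic arrays are closed under addition, termwise multiplication, adjoining a dummy index, and summation over an index when all the sums are finite. D-finite series remain D-finite when variables are set to zero. It follows, by an affine change of coordinates, that the restriction of an entire D-finite function to a line is D-finite.

\begin{proof}[Proof of Theorem \ref{main}(a)]
The arrays $l!$ and $1/l!$ are holonomic. So is the indicator of a system of affine equations with integer coefficients, since its series is rational. Let $\ell$ be an integer affine form. Multiplying $(l!)^{\pm1}$ by the indicator of $l=\ell$ and summing over $l$, we see that $(\ell!)^{\pm1}1_{\{\ell\ge0\}}$ is holonomic.

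We show by induction that $p_G$ is holonomic. For one vertex it is the indicator of $\beta=\alpha$. For a disjoint union it is a product. For a join we use Eq.~(\ref{finite}), with $k=|\delta|$, $M=|\beta'|$ and $N=|\beta|$. Separate the cases $N=M$ and $N>M$, and the finitely many possible supports of $\gamma$. In each case $\pi$, $H$ and $U$ are products of the factorials and indicators just considered; the factor $j$ in $F_{i,j}$ is $j!/(j-1)!$. The sums over $\delta$ and $\gamma$ are finite. Adding the symmetric term for $V_2$ and the term $\beta=\alpha=0$, we find that $p_G$ is holonomic.

So is $p_G(\beta,\alpha)/\beta!$, and $Z_G$ is D-finite by Eq.~(\ref{Z}). Its restriction $\lambda\mapsto Z_G(x,\lambda z)$ is the exponential generating function of $E_x(z\cdot X(\infty))^n$.
\end{proof}

\section{The generating function for the path with four vertices}

We prove Theorem \ref{main}(b). Asymptotics are a standard way to disprove D-finiteness \cite{fgs,brs}. Here we put little mass on the two middle vertices, and obtain a limiting characteristic function whose exponential decay rate is a transcendental function of the initial state.

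Let $\xi_1,\xi_2$ be independent Feller diffusions, $d\xi_m=\sqrt{\xi_m}\,dB_m$, started at $b$ and $c$. Both are absorbed at $0$ in finite time, so $I=\int_0^\infty\xi_1\xi_2\,dt$ is finite. The function $u(b,c)=E_{b,c}e^{-I/2}$ has values in $(0,1]$, equals $1$ on the axes, and is nonincreasing in $b$ and $c$. By scaling, for $0<y<1$ and $\lambda>0$,
\begin{equation}\label{Psi}
\Psi(y,\lambda):=E_{y,1-y}\,e^{-\lambda^2I/2}=u\big(\lambda^{2/3}y,\lambda^{2/3}(1-y)\big).
\end{equation}

\begin{lemma}\label{scale}
On the path $1\sim2\sim3\sim4$, start Eq.~(\ref{sde}) at $(1-b,b,c,1-c)$ with $b=\varepsilon y$ and $c=\varepsilon(1-y)$. For $\lambda>0$, as $\varepsilon\to0$,
\[
\Psi_\varepsilon(y,\lambda):=E\exp\{{\rm i}\lambda\varepsilon^{-3/2}(X_1(\infty)+X_2(\infty)-1)\}\longrightarrow\Psi(y,\lambda).
\]
\end{lemma}

\begin{proof}
Consider the continuous martingales
\[
\xi_1^\varepsilon(t)=\frac{X_2(\varepsilon t)}\varepsilon,\qquad
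\xi_2^\varepsilon(t)=\frac{X_3(\varepsilon t)}\varepsilon,\qquad
W^\varepsilon(t)=\frac{X_1(\varepsilon t)+X_2(\varepsilon t)-1}{\varepsilon^{3/2}} .
\]
Their quadratic variations have the rates $\xi_1^\varepsilon(X_1+X_3)$, $\xi_2^\varepsilon(X_2+X_4)$ and $\xi_1^\varepsilon\xi_2^\varepsilon$. The rates of the cross variations are at most $\varepsilon^{1/2}\xi_1^\varepsilon\xi_2^\varepsilon$ in absolute value. Here $X_1=1+\varepsilon^{3/2}W^\varepsilon-\varepsilon\xi_1^\varepsilon$ and $X_4=1-\varepsilon^{3/2}W^\varepsilon-\varepsilon\xi_2^\varepsilon$. So the covariance matrix, as a function of the state, tends locally uniformly to ${\rm diag}(\xi_1,\xi_2,\xi_1\xi_2)$.

The limiting martingale problem is well posed. Its solution is $(\xi_1,\xi_2,W)$ with $dW=\sqrt{\xi_1\xi_2}\,dB_3$, where $B_3$ is a third independent Brownian motion. By the diffusion approximation theorem \cite[Theorem 7.4.1]{ek}, $W^\varepsilon(T)\to W(T)$ in law for each $T$. Given $\xi_1$ and $\xi_2$, the variable $W(\infty)$ is centred normal with variance $I$. Its characteristic function is therefore $\Psi(y,\lambda)$.

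It remains to control the time after $T$. The process $W^\varepsilon$ is constant once $\xi_1^\varepsilon$ has reached $0$. Let $\zeta=\inf\{t:X_1(\varepsilon t)\le1/2\}$. Since $\langle X_1\rangle(\varepsilon T)\le\varepsilon T$, Doob's inequality gives $P(\zeta\le T)\to0$. For $\rho>0$, It\^o's formula shows that $\exp\{-4\xi_1^\varepsilon(t)/(T+\rho-t)\}$ is a submartingale up to time $T\wedge\zeta$. Letting $\rho\to0$, we get
\[
e^{-4y/T}\le P(\xi_1^\varepsilon(T)=0)+P(\zeta\le T).
\]
Hence $\limsup_{\varepsilon\to0}P(W^\varepsilon(\infty)\ne W^\varepsilon(T))\le4/T$. Now let $T\to\infty$.
\end{proof}

The decay rate of $\Psi$ will be a solution of
\begin{equation}\label{eik}
\frac94\,g^2+y(1-y)\,g'^2=y(1-y),\qquad g(0)=0,\quad g'(0)=1 .
\end{equation}
With $g=y\,m(y)$, this becomes $ym'=-m+\{1-9ym^2/(4(1-y))\}^{1/2}$. The right side is analytic at $(y,m)=(0,1)$ and vanishes there. Its derivative in $m$ there is $-1$, which is not a positive integer. By the Briot--Bouquet theorem \cite[Section 11.1]{hille} there is a unique analytic solution with $m(0)=1$, and it is real. Fix $0<y_0<y_1<1/2$ such that $g$ is analytic and $g'>0$ on $[0,y_1]$.

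\begin{lemma}\label{rate}
For $0<y\le y_0$, we have $\lambda^{-1}\log\Psi(y,\lambda)\to-g(y)$ as $\lambda\to\infty$.
\end{lemma}

\begin{proof}
In the coordinates $R=b+c$ and $y=b/R$,
\[
\mathcal P:=b\partial_b^2+c\partial_c^2-bc
=R\partial_R^2+\frac{y(1-y)}R\partial_y^2-R^2y(1-y).
\]
We use comparison in regions $\{R>R_0,\ 0<y<y^*\}$ with $y^*\le1$. The exit time $T$ of $(\xi_1,\xi_2)$ from such a region is finite. With $I_t=\int_0^t\xi_1\xi_2$, the strong Markov property gives $u=Ee^{-I_T/2}u(\xi_1(T),\xi_2(T))$. Let $f$ be bounded and $C^2$ on the closed region. If $\mathcal Pf\le0$, then $e^{-I_t/2}f(\xi_1(t),\xi_2(t))$ is a supermartingale up to $T$. So the inequality $u\le f$ passes from the boundary to the region. In the same way $u\ge f$ passes to the region if $\mathcal Pf\ge0$.

For $f=\exp(-\kappa R^{3/2}h(y))$ we compute
\begin{multline}\label{barrier}
\frac{\mathcal Pf}f=R^2\Big[\kappa^2\Big(\frac94h^2+y(1-y)h'^2\Big)-y(1-y)\Big]\\
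-\kappa R^{1/2}\Big[\frac34h+y(1-y)h''\Big].
\end{multline}
For both choices of $h$ below, the last bracket is $O(y(1-y))$.

For the upper bound take $0<\kappa<1$. Let $\chi$ be smooth, with $0\le\chi\le1$, $\chi=1$ on $[0,y_0]$ and $\chi=0$ near $y_1$. Put $h(y)=\int_0^y\chi g'$ on $[0,y_1]$, keep $h$ constant on $[y_1,1/2]$, and extend it by $h(1-y)=h(y)$. Then $h$ is smooth and $h=g$ on $[0,y_0]$. By Eq.~(\ref{eik}) and the monotonicity of $y(1-y)$ on $[0,1/2]$,
\[
\frac94h^2+y(1-y)h'^2\le y(1-y)\qquad(0\le y\le1).
\]
So Eq.~(\ref{barrier}) gives $\mathcal Pf\le0$ for $R\ge R_0$, if $R_0$ is large. On the axes $f=1$, and on $R=R_0$ it is bounded below by a positive constant. Comparison with $y^*=1$ gives $u\le Cf$ for $R\ge R_0$.

For the lower bound take $\kappa>1$ and $h=g$ on $[0,y_1]$. Now $\mathcal Pf\ge0$ for $R\ge R_0$, if $R_0$ is large, and
\[
\mathcal P\{(y_1-y)f\}=(y_1-y)\mathcal Pf+2\kappa\,y(1-y)R^{1/2}g'f\ge0 .
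\]
The function $(y_1-y)f$ is at most $1$ and vanishes on $y=y_1$. Also $u=1$ on $y=0$, and $u\ge u(R_0,R_0)>0$ on $R=R_0$. Comparison with $y^*=y_1$ gives $u\ge u(R_0,R_0)(y_1-y)f$.

By Eq.~(\ref{Psi}) we have $R^{3/2}=\lambda$. Let $\lambda\to\infty$, and then $\kappa\to1$ in both bounds.
\end{proof}

\begin{lemma}\label{trans}
No nonzero polynomial $S$ satisfies $S(y,g(y))=0$ on $(0,y_0)$.
\end{lemma}

\begin{proof}
On $(0,y_0)$ we have $g>0$, so $0<g'<1$ by Eq.~(\ref{eik}). Define $\phi,\psi\in(0,\pi/2)$ by $\cos\phi=1-2y$ and $\cos\psi=g'(y)$. Then Eq.~(\ref{eik}) says $3g=\sin\phi\sin\psi$. Differentiate this, using $3\,dg=\frac32\cos\psi\sin\phi\,d\phi$. We find that $(\phi,\psi)$ traces an arc of an orbit of
\[
\dot\phi=\sin\phi\cos\psi,\qquad
\dot\psi=\frac32\sin\phi\cos\psi-\cos\phi\sin\psi .
\]
Follow this orbit for all positive time. The function $J=\sin\phi\sin\psi$ satisfies $\dot J=\frac32\sin^2\phi\cos^2\psi\ge0$. It is analytic in time and not constant, so it is strictly increasing. Hence the orbit stays in a compact subset of $(0,\pi)^2$.

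The limit set of the orbit is invariant and lies in $\{\dot J=0\}=\{\psi=\pi/2\}$. On this line $\dot\psi=-\cos\phi$, so the orbit converges to $(\pi/2,\pi/2)$. The linearization there is
\[
\begin{pmatrix}0&-1\\1&-3/2\end{pmatrix},
\qquad\text{with eigenvalues }\frac{-3\pm{\rm i}\sqrt7}4 .
\]
So the orbit spirals into this point. It crosses $\phi=\pi/2$ infinitely often, with a different value of $J$ each time.

Suppose that $S$ exists. After removing factors $y-1/2$, we may assume that $S(1/2,\cdot)$ is not the zero polynomial. The function $S((1-\cos\phi)/2,J/3)$ is analytic in time and vanishes on an interval, so it vanishes along the whole orbit. Then $S(1/2,\cdot)$ has infinitely many roots, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(b)]
Put
\[
\Phi(x,\lambda)=E_x\exp\{\lambda(X_1(\infty)+X_2(\infty))\}.
\]
By Proposition \ref{basis}, its Taylor coefficients in $\lambda$ lie in $\mathbb Q[x]$. Suppose that the moments are P-recursive at a point $x^*$ with algebraically independent coordinates. Then, for some $d$,
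\begin{equation}\label{ode}
\sum_{j,k\le d}a_{jk}\,\lambda^k\partial_\lambda^j\Phi(x,\lambda)=0
\end{equation}
holds at $x=x^*$ with constants $a_{jk}$ not all zero. Comparing powers of $\lambda$ gives a linear system in the $(d+1)^2$ unknowns $a_{jk}$, with entries in $\mathbb Q[x]$. All its minors of order $(d+1)^2$ vanish at $x^*$, so they vanish identically. Hence Eq.~(\ref{ode}) holds for all $x$, with polynomials $a_{jk}(x)$ not all zero.

We restrict this equation to the plane $x=(1-b,b,c,1-c,0,\dots,0)$, one hyperplane at a time. Before each restriction we divide the $a_{jk}$ by the highest power of the equation of the hyperplane that divides them all. The equation thus remains nontrivial. At these initial states the process stays on the induced path. Multiplying $\Phi$ by $e^{-\lambda}$ and replacing $\lambda$ by ${\rm i}\lambda$ gives another nontrivial equation, with polynomial coefficients $\tilde a_{jk}(b,c)$. In the notation of Lemma \ref{scale}, it reads
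\[
\sum_{j,k}\varepsilon^{3(j-k)/2}\,\tilde a_{jk}\big(\varepsilon y,\varepsilon(1-y)\big)\,
\lambda^k\partial_\lambda^j\Psi_\varepsilon(y,\lambda)=0 .
\]
The coefficients are Laurent polynomials in $\varepsilon^{1/2}$ over $\mathbb C[y]$, not all zero. Divide by the lowest power of $\varepsilon$ that occurs, and let $\varepsilon\to0$. Since $|\Psi_\varepsilon|\le1$, Lemma \ref{scale} gives polynomials $\bar a_{jk}(y)$, not all zero, such that
\begin{equation}\label{odelimit}
\sum_{j,k}\bar a_{jk}(y)\,\lambda^k\partial_\lambda^j\Psi(y,\lambda)=0
\end{equation}
for each $y\in(0,y_0)$, in the sense of distributions on $\lambda>0$.

Fix such a $y$. Let $\theta\ge0$ be smooth, equal to $0$ for $\lambda\le1$ and to $1$ for $\lambda\ge2$. Put
\[
\Lambda(\omega)=\int_0^\infty e^{\omega\lambda}\theta(\lambda)\Psi(y,\lambda)\,d\lambda .
\]
By Lemma \ref{rate}, the abscissa of convergence is $g(y)$. Landau's theorem \cite[Chapter II, Theorem 5b]{widder} says that the Laplace transform of a nonnegative function is singular at its abscissa of convergence. So $\Lambda$ is singular at $\omega=g(y)$.

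The operator in Eq.~(\ref{odelimit}) sends $\theta\Psi$ to a distribution with compact support. Hence, for ${\rm Re}\,\omega<g(y)$,
\[
\sum_{j,k}\bar a_{jk}(y)\,\partial_\omega^k\{(-\omega)^j\Lambda(\omega)\}
\]
is equal to an entire function. Let $K$ be the largest $k$ for which some polynomial $\bar a_{jk}$ is nonzero. The coefficient of $\partial_\omega^K\Lambda$ in this linear equation is the nonzero polynomial
\[
S(y,\omega)=\sum_j\bar a_{jK}(y)(-\omega)^j .
\]
If $S(y,g(y))\ne0$, the equation would continue $\Lambda$ analytically to a neighbourhood of $g(y)$. So $S(y,g(y))=0$ for all $y\in(0,y_0)$, which contradicts Lemma \ref{trans}.

Finally, every graph that is not a cograph has an induced path on four vertices. For such a graph the restriction of $Z_G$ to a line is not D-finite, by what we have proved. Hence $Z_G$ is not D-finite.
\end{proof}

By Eq.~(\ref{Z}), the array $p_G$ of death probabilities is also holonomic exactly when $G$ is a cograph. So the kind of formula given in Eq.~(\ref{finite}), a finite multiple sum of ratios of factorials of affine forms, exists for no other graph.

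\begin{thebibliography}{99}
\bibitem{brs} A. Bostan, K. Raschel and B. Salvy, Non-D-finite excursions in the quarter plane, J. Combin. Theory Ser. A 121 (2014), 45--63.
\bibitem{cls} D. G. Corneil, H. Lerchs and L. Stewart Burlingham, Complement reducible graphs, Discrete Appl. Math. 3 (1981), 163--174.
\bibitem{eg} S. N. Ethier and R. C. Griffiths, The transition function of a Fleming--Viot process, Ann. Probab. 21 (1993), 1571--1590.
\bibitem{ek} S. N. Ethier and T. G. Kurtz, Markov Processes: Characterization and Convergence, Wiley, 1986.
\bibitem{fgs} P. Flajolet, S. Gerhold and B. Salvy, On the non-holonomic character of logarithms, powers, and the $n$th prime function, Electron. J. Combin. 11(2) (2005), A2.
\bibitem{fs} P. Flajolet and R. Sedgewick, Analytic Combinatorics, Cambridge University Press, 2009.
\bibitem{gkrv} C. Giardin\`a, J. Kurchan, F. Redig and K. Vafayi, Duality and hidden symmetries in interacting particle systems, J. Stat. Phys. 135 (2009), 25--55.
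\bibitem{grt} C. Giardin\`a, F. Redig and B. van Tol, Intertwining and propagation of mixtures for generalized KMP models and harmonic models, arXiv:2406.01160.
\bibitem{grv} S. Grosskinsky, F. Redig and K. Vafayi, Dynamics of condensation in the symmetric inclusion process, Electron. J. Probab. 18 (2013), no. 66.
\bibitem{hille} E. Hille, Ordinary Differential Equations in the Complex Domain, Wiley, 1976.
\bibitem{itoh} Y. Itoh, Narayana numbers in ``explicit sufficient invariants for an interacting particle system (by Itoh, Mallows, and Shepp)'', arXiv:2412.14777.
\bibitem{ims} Y. Itoh, C. Mallows and L. Shepp, Explicit sufficient invariants for an interacting particle system, J. Appl. Probab. 35 (1998), 633--641.
\bibitem{l88} L. Lipshitz, The diagonal of a D-finite power series is D-finite, J. Algebra 113 (1988), 373--378.
\bibitem{l89} L. Lipshitz, D-finite power series, J. Algebra 122 (1989), 353--373.
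\bibitem{mano} S. Mano, A measure-on-graph-valued diffusion: a particle system with collisions, and their applications, arXiv:2209.04120.
\bibitem{vr} F. Vazquez and S. Redner, Ultimate fate of constrained voters, J. Phys. A 37 (2004), 8479--8494.
\bibitem{widder} D. V. Widder, The Laplace Transform, Princeton University Press, 1941.
\end{thebibliography}

\end{document}
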